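\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\V{{\mathbb V}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}

\begin{document}

\title{Limiting modular symbols and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note returns to the {\it limiting modular symbols} of Manin and
Marcolli \cite{MM}. Marcolli proved that they are zero almost
everywhere, for Hausdorff measure, on every invariant set of the
continued fraction shift that has good spectral theory
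\cite[Theorem 5.2]{Mar}. We give a short proof of this theorem
(Theorem \ref{main} below), starting from the definition of good
spectral theory. Beyond the first properties of continued fractions
and modular symbols, the only result we quote is Birkhoff's ergodic
theorem. On the way we recover her formula for the symbols on the
level sets of the Lyapunov exponent \cite[Theorem 2.1]{Mar}.

The proof in \cite{Mar} first obtains a spectral gap from the
Krasnoselskii--Mayer theory of positive operators. It then establishes
a Gauss--Kuzmin theorem with exponential rate and identifies the
invariant density. The Lyapunov exponent is computed by
differentiating the leading eigenvalue and proving a strong law of
large numbers. Finally, the symbols are shown to vanish weakly, and
correlation estimates give a second strong law. We replace these steps
by three observations. A geodesic ending at $\beta$ is covered by
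horoballs at the convergents of $\beta$, and the integral of a cusp
form varies by a bounded amount on each; this makes the Lyapunov
exponent unnecessary. A maximum principle on the positive cone gives
an invariant density and ergodicity together, with no spectral gap.
And the Birkhoff sums cancel over the cosets at every single point, so
that the invariant density never has to be identified.

The ingredients have classical sources. The cancellation is Manin's
two--term relation \cite{Man}, which is applied to the mean value in
\cite{MM} and \cite{Mar}. The horoballs are enlarged Ford circles
\cite{Ford}. The maximum principle is a variant of the resolvent proof
of the Krein--Rutman theorem (see \cite{KR}, and \cite{FGM} for a
recent account). The ergodic theorem was applied to finite extensions
of the Gauss map by Jager and Liardet \cite{JL}; see also \cite{FS}.
The closest later work is that of Kesseb\"ohmer and Stratmann
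\cite{KS}, who study the level sets of the symbols by thermodynamic
formalism and extend the case of Lebesgue measure to all modular
subgroups. Their Proposition 4.2 already compares the limit along a
geodesic with a limit along convergents, without assuming that the
Lyapunov exponent exists.

\section{Modular symbols and convergents}

Let $G\subset\PGL(2,\Z)$ have finite index. Put $\P=\PGL(2,\Z)/G$,
$\Gamma=\PSL(2,\Z)$ and $G_0=G\cap\Gamma$, and let $X$ be the compact
curve $G_0\backslash(\H\cup\P^1(\Q))$. The modular symbol
$\{z,w\}\in H_1(X,\R)$ is the class whose pairing with each
holomorphic differential $\omega$ on $X$ is $\int_z^w\omega$, where
$\omega$ is pulled back to $\H$. For irrational $\beta$, the limiting
modular symbol is
\begin{equation}\label{limit}
\{\{*,\beta\}\}=\lim_{\tau\to\infty}\frac1\tau\,
\{\beta+i,\ \beta+ie^{-\tau}\},
\end{equation}
if the limit exists. Any other geodesic ray ending at $\beta$ gives the
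same result \cite[\S 2]{MM}. If $G\ne G_0$, our statements on $X$ push
forward to its quotient by $G/G_0$. Rational values of $\beta$ are
discarded throughout.

\subsection{Shift}

Let $r_n=r_n(\beta)=p_n/q_n$ be the convergents of
$\beta=[a_1,a_2,\ldots]\in(0,1)$, starting from $r_0=0/1$, and let
$$ g_n(\beta)=
\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots
\begin{pmatrix}0&1\\1&a_n\end{pmatrix}
=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix}. $$
We use the standard facts
$$ \det g_n=(-1)^n,\qquad |q_n\beta-p_n|<1/q_{n+1},\qquad
q_n^2\ge2^{n-1}. $$
The shift $T\beta=[a_2,a_3,\ldots]$ is extended to $(0,1)\times\P$ by
$T(\beta,t)=(T\beta,g_1(\beta)^{-1}t)$. Thus
\begin{equation}\label{shift}
T^n(\beta,t)=(T^n\beta,\ g_n(\beta)^{-1}t).
\end{equation}

\subsection{Horoballs}

Fix a holomorphic differential $\omega$ on $X$, and set
$$ F(z)=\Re\int_{\infty}^z\omega,\qquad z\in\H\cup\P^1(\Q). $$
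As $\omega$ runs over a real basis of the holomorphic differentials,
the numbers $F(w)-F(z)$ are coordinates of $\{z,w\}$. So it is enough
to treat one $F$ at a time.

For $\gamma\in\Gamma$, the function
$F_\gamma(z)=F(\gamma z)-F(\gamma\infty)$ depends only on the coset
$G_0\gamma$, so there are finitely many such functions. Since $\omega$
is holomorphic at the cusp $\gamma\infty$, of width $N$ say,
$F_\gamma$ is the real part of a power series in $e^{2\pi iz/N}$ that
converges on $\H$. Hence there is a constant $C$ such that, for all
$\gamma\in\Gamma$,
\begin{equation}\label{bound}
|F_\gamma(z)|\le C\qquad\text{if }\Im z\ge1/2\text{ or }z=0 .
\end{equation}

\begin{lem}\label{geom}
Let $\beta\in(0,1)$ be irrational and let $n\ge0$.
\begin{enumerate}
\item[(a)] The numbers $F(\gamma r_{n+1})-F(\gamma r_n)$, for
$\gamma\in G_0\backslash\Gamma$, have absolute value at most $C$, and
their sum is zero.
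\item[(b)] If $q_n^2\le e^\tau<q_{n+1}^2$, then
$|F(\beta+ie^{-\tau})-F(r_n)|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Changing the sign of the second column of $g_{n+1}$ if necessary, we
obtain $g\in\Gamma$ with $g(\infty)=r_n$ and $g(0)=r_{n+1}$.

(a) The numbers are $F_{\gamma g}(0)$, that is, the $F_\gamma(0)$ in
another order. For $\sigma(z)=-1/z$ we have
$F_{\gamma\sigma}(0)=-F_\gamma(0)$, so their sum equals its own
negative.

(b) Put $y=e^{-\tau}$ and $z=\beta+iy$. Then
$$ \Im(g^{-1}z)=\frac{y}{(q_n\beta-p_n)^2+q_n^2y^2}
\ge\frac{y}{y+y}=\frac12, $$
so \eqref{bound} applies to $F(z)-F(r_n)=F_g(g^{-1}z)$.
\end{proof}

\begin{cor}\label{discrete}
If $\{0,r_n\}/n\to0$, then $\{\{*,\beta\}\}$ exists and is zero.
\end{cor}

\begin{proof}
For $\tau\ge0$ choose $n=n(\tau)$ as in (b). Then
\begin{equation}\label{compare}
\{\beta+i,\ \beta+ie^{-\tau}\}=\{0,r_n\}+O(1).
\end{equation}
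Here $n\to\infty$ with $\tau$, and $\tau\ge(n-1)\log2$.
\end{proof}

\begin{rem}
Suppose that the Lyapunov exponent
$\lambda(\beta)=\lim\frac2n\log q_n$ exists and equals $c\in\R$. Then
$\tau/n(\tau)\to c>0$, and $n(\tau)$ takes every large integer value.
So \eqref{compare} gives
$$ \{\{*,\beta\}\}=\lim_{n\to\infty}\frac1{cn}
\sum_{k=1}^n\{r_{k-1},r_k\}, $$
where each side exists if the other does. This is
\cite[Theorem 2.1]{Mar}. We shall not need it.
\end{rem}

\section{The Gauss--Kuzmin operator}

Let $E=B\times\P$ be a $T$--invariant set of Hausdorff dimension
$\delta$, and let $m$ be the Hausdorff measure $\cH^\delta$ on $E$,
that is, the product of $\cH^\delta|_B$ and counting measure. As in
\cite{Mar}, where it serves as a probability law, $m$ is understood to
be finite and non--zero. All integrals below are over $E$ with respect
to $m$. The Gauss--Kuzmin operator $\cL$ is the adjoint in $L^2(m)$ of
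composition with $T$. In particular,
\begin{equation}\label{adjoint}
\int\psi\cdot\cL f=\int(\psi\circ T)\cdot f
\end{equation}
for $f\in L^2(m)$ and bounded measurable $\psi$.

\subsection{Good spectral theory}

We recall the hypothesis of \cite[Definition 3.3]{Mar}. It is imposed
there on a one--parameter family of operators that contains $\cL$. We
need it only for $\cL$.

\begin{defn}\label{GST}
The set $E$ has {\it good spectral theory} (GST) if $\cL$ acts on a
real Banach space $\V$ of functions in such a way that:
\begin{enumerate}
\item restriction to $E$ maps $\V$ onto a dense subspace of $L^2(m)$;
\item $\cL$ is compact on $\V$;
\item $\cL$ is $u$--positive, where $u$ is an interior point of a cone
$K\subset\V$ whose elements are non--negative on $E$;
\item $\cL$ has spectral radius $1$ on $\V$.
\end{enumerate}
\end{defn}

The terms in (3) have their usual meaning in the theory of positive
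operators, cf.~\cite[\S\S 1.1--1.2]{MM}. The cone $K$ is closed and
convex, and $f\le v$ means $v-f\in K$. The operator is $u$--positive if
$\cL K\subset K$ and, for each non--zero $f\in K$, there are $k\ge1$
and $a,b>0$ with $au\le\cL^kf\le bu$.

\subsection{Maximum principle}

We work with $T^2$, because the matrices $g_{2n}$ lie in $\Gamma$.

\begin{prop}\label{max}
Let $E$ have GST, and let $\psi:E\to\R$ be bounded and measurable,
with $\psi\circ T^2=\psi$. Then $\psi$ is constant almost everywhere.
Moreover, $T^2$ preserves a finite measure with the same null sets as
$m$.
\end{prop}

\begin{proof}
Let $K^\circ$ be the interior of $K$. If $f\in K^\circ$, then $K$
contains a closed ball of some radius $\epsilon>0$ around $f$, so
$\epsilon|v|\le\|v\|f$ on $E$ for all $v\in\V$. It follows that
integration against a bounded function is continuous on $\V$ and, by
(1), that $f>0$ almost everywhere. Put $M=\cL^2$ and
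$$ c=\sup_{f\in K^\circ}\frac{\int\psi f}{\int f},\qquad
\Lambda(f)=\int(c-\psi)f , $$
so that $\Lambda\ge0$ on $K^\circ$. It suffices to find
\begin{equation}\label{goal}
h\in K^\circ\quad\text{with}\quad Mh=h\quad\text{and}\quad
\Lambda(h)=0 .
\end{equation}
Indeed, the linear functional $\Lambda$ then has a local minimum at
$h$, so it is zero on $\V$, and $\psi=c$ almost everywhere by (1). The
measure $h\,dm$ is $T^2$--invariant by \eqref{adjoint}.

Given $j\ge1$, choose $f\in K^\circ$ with
$\Lambda(f)\le\frac1j\int f$. For $0<s<1$, the series
$$ f_s=\sum_{n\ge0}s^nM^nf $$
converges by (4) to an element of $K$. By \eqref{adjoint}, both $\int$
and $\Lambda$ are invariant under $M$, so passing from $f$ to $f_s$
multiplies both by $1/(1-s)$. In particular $\|f_s\|\to\infty$ as
$s\to1$. Since
$$ f_s-Mf_s=f-(1-s)Mf_s, $$
for $s$ close enough to $1$ the unit vector $h_j=f_s/\|f_s\|\in K$
satisfies
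$$ \|h_j-Mh_j\|\le\frac1j,\qquad
0\le\Lambda(h_j)\le\frac1j\int h_j . $$
By (2), $Mh_j$ converges along a subsequence, and hence so does $h_j$.
The limit is a unit vector $h\in K$ with $Mh=h$ and $\Lambda(h)=0$.

It remains to see that $h$ is interior. Note that
$K^\circ+K\subset K^\circ$. By (3), some $v=\cL^kh$ satisfies
$v\ge au$, so $v\in K^\circ$. Then $v\ge\eta h$ for a small $\eta>0$,
and applying $\cL^k$ gives $h=\cL^{2k}h\ge\eta v$. Thus $h\in K^\circ$,
which proves \eqref{goal}.
\end{proof}

\section{Vanishing almost everywhere}

We use Birkhoff's theorem in the following form
\cite[Theorem 1.14]{Wal}: if a map $U$ preserves a finite measure and
$\varphi$ is bounded and measurable, then
$\frac1n\sum_{k=0}^{n-1}\varphi\circ U^k$ converges almost everywhere.

\begin{thm}[{\cite[Theorem 5.2]{Mar}}]\label{main}
If the $T$--invariant set $E=B\times\P$ has GST, then
$\{\{*,\beta\}\}$ exists and is zero for $\cH^\delta$--almost every
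$\beta\in B$.
\end{thm}

\begin{proof}
The map $G_0\gamma\mapsto\gamma^{-1}G$ identifies
$G_0\backslash\Gamma$ with a $\Gamma$--orbit in $\P$, which is all of
$\P$ unless $G\subset\Gamma$. Define
$$ \varphi(\beta,\gamma^{-1}G)=F(\gamma r_2(\beta))-F(\gamma0),
\qquad\gamma\in\Gamma, $$
and put $\varphi(\beta,t)=0$ for $t$ outside this orbit. By Lemma
\ref{geom}(a), $|\varphi|\le2C$.

Let $S_n=\sum_{k=0}^{n-1}\varphi\circ T^{2k}$. The matrix
$g_{2k}(\beta)\in\Gamma$ sends $0$ to $r_{2k}(\beta)$ and
$r_2(T^{2k}\beta)$ to $r_{2k+2}(\beta)$. So by \eqref{shift} the sum
telescopes to
$$ S_n(\beta,\gamma^{-1}G)=F(\gamma r_{2n}(\beta))-F(\gamma0), $$
while $S_n=0$ outside the orbit. Lemma \ref{geom}(a) now gives
\begin{equation}\label{cancel}
\sum_{t\in\P}S_n(\beta,t)=0\qquad\text{for all $\beta$ and $n$.}
\end{equation}

The function $\psi=\limsup S_n/n$ is bounded and $T^2$--invariant. By
Proposition \ref{max}, it equals a constant $c$ almost everywhere. By
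Birkhoff's theorem, applied to the invariant measure of the same
proposition, the upper limit is a limit almost everywhere. Thus, for
almost every $\beta\in B$, we have $S_n(\beta,t)/n\to c$ for all $t$
in the finite set $\P$, and \eqref{cancel} forces $c=0$.

Taking $\gamma=1$, we get $F(r_{2n})=o(n)$, and hence $F(r_n)=o(n)$ by
Lemma \ref{geom}(a). Letting $\omega$ run over a real basis, we
conclude that $\{0,r_n\}/n\to0$ for almost every $\beta\in B$.
Corollary \ref{discrete} finishes the proof.
\end{proof}

\begin{rem}
No special property of Hausdorff measure was used. The theorem holds
for any finite measure on $B$ whose adjoint operator satisfies
Definition \ref{GST}.
\end{rem}

\end{document}
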